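\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\lqs}{\leqslant}
\newcommand{\gqs}{\geqslant}

\title{Zeros of Hermite combinations and a moment bound\\
for the Riemann xi function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
O'Sullivan showed that the Riemann hypothesis holds exactly when certain
combinations $P^{d,n}$ of Hermite polynomials have no non-real zeros. He
verified this condition for large $d$ and $n/\log^2 n\gqs d^{3/4}/2$. We
prove that theorem with two short elementary lemmas and no asymptotic
analysis. The proof works for every degree $d$ and in the wider range
$n/\log^2 n\gqs d^{1/2}/3$. Separately, we give a short derivation of his
asymptotic expansions for the Taylor coefficients of the xi function.
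\end{abstract}

\section{Introduction}

Let $\xi(s):=\frac12 s(s-1)\pi^{-s/2}\Gamma(s/2)\zeta(s)$ be the
{\em Riemann xi function}. It is even in $s-1/2$, so we may write
\[
 \Theta(z):=\xi(1/2+\sqrt z)=\sum_{n=0}^\infty\frac{\gamma(n)}{n!}z^n,
 \qquad \gamma(n):=\frac{n!}{(2n)!}\,\xi^{(2n)}(1/2).
\]
This is an entire function of order $1/2$ with positive coefficients. Call a
function {\em hyperbolic} if it has no zeros off the real line. The Riemann
hypothesis then says that $\Theta$ is hyperbolic.

By work of Jensen, P\'olya and Schur \cite{Je,PS}, it is equivalent to ask that
all the {\em Jensen polynomials}
$J^{d,n}(X):=\sum_{j=0}^d\binom dj\gamma(n+j)X^j$ be hyperbolic. Griffin, Ono,
Rolen and Zagier \cite{GORZ} proved hyperbolicity for fixed $d$ and large $n$.
O'Sullivan \cite{OS} then introduced the variant
\[
 P^{d,n}(X):=\sum_{j=0}^d\binom dj\gamma(n+j)H_{d-j}(X),
\]
where $H_k$ is the $k$th Hermite polynomial, and proved the next two results.

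\begin{theorem}[{\cite[Thm.~1.2]{OS}}]\label{crit}
The Riemann hypothesis is equivalent to the hyperbolicity of every $P^{d,n}$
with $d\gqs1$ and $n\gqs0$.
\end{theorem}

\begin{theorem}[{\cite[Thm.~1.3]{OS}}]\label{old}
If $d$ is large enough and $n\gqs2$ satisfies $n/\log^2n\gqs d^{3/4}/2$, then
$P^{d,n}$ is hyperbolic.
\end{theorem}

Here $n\gqs 2$ only ensures that the quotient is defined. Our main purpose is to
give a simple proof of Theorem \ref{old}, in the following stronger form.

\begin{theorem}\label{main}
For all integers $d\gqs1$ and $n\gqs0$ with
\begin{equation}\label{range}
 \frac{2n+1}{\log^2(n+2)}\gqs\frac{\sqrt d}{6},
\end{equation}
the polynomial $P^{d,n}$ has $d$ distinct real zeros.
\end{theorem}

For $n\gqs2$ we have $\log(n+2)\lqs2\log n$, so \eqref{range} holds as soon as
$n/\log^2n\gqs\sqrt d/3$. Hence Theorem \ref{main} contains Theorem \ref{old}
and extends it to all $d\gqs1$.

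The proof of Theorem \ref{old} in \cite{OS} obtains an asymptotic formula for
$\gamma(n)$ from Laplace's method and Stirling's formula. It compares this
formula at $n$ and $n+j$ by means of inequalities for the Lambert function, and
then applies a theorem of Tur\'an \cite[Thm.~III]{Tu}. A second route goes
through Kim and Lee \cite{KL}, who show that $J^{d,n}$ is hyperbolic for
$n\gg_\varepsilon d^{1/2+\varepsilon}$. Their argument rests on Kim's theorems
about the non-real zeros of high derivatives of entire functions and on
Obreschkoff's extension of the Hermite--Poulain theorem. A theorem of P\'olya
then carries hyperbolicity from $J^{d,n}$ to $P^{d,n}$; see
\cite[Sect.~3.2]{OS}. Holland's recent range $n^3\log^2(n+2)\gg d^5$ for
$J^{d,n}$ in \cite{Ho} does not cover Theorem \ref{old}.

We need none of these results. One integration by parts in Riemann's integral
for $\xi$ bounds $\gamma(n+1)/\gamma(n)$ for every $n$ (Lemma \ref{ratio}).
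Cauchy's estimate then shows that $P^{d,n}$ has the sign of $H_d$ at each
critical point of $H_d$ (Lemma \ref{signs}). These two lemmas are the whole
proof. Unlike \cite{KL}, it gives no information on the zeros of $J^{d,n}$.

The asymptotics of $\gamma(n)$ are thus not required for Theorem \ref{old}.
They are of independent interest, however, and their proof can also be
shortened. Let $W$ be the Lambert function, so that $W(x)e^{W(x)}=x$ for
$x\gqs0$.

\begin{theorem}[{\cite[Thms.~1.4, 1.5]{OS}}]\label{asy}
Fix $K\gqs1$ and let $w:=W(2n/\pi)$. As $n\to\infty$,
\begin{align}
 \xi^{(2n)}(1/2)&=4\pi^2e^{7w/4}\sqrt{\frac{2w}{w+1}}
 \left(\frac{w}{2e^{1/w}}\right)^{2n}
 \left(1+\sum_{k=1}^{K-1}\frac{\mu_k(w)}{n^k}
 +O_K\!\left(\frac{\log^Kn}{n^K}\right)\right),\label{asy1}\\
 \gamma(n)&=4\pi^2e^{7w/4}\sqrt{\frac{w}{w+1}}
 \left(\frac{ew^2}{16ne^{2/w}}\right)^{n}
 \left(1+\sum_{k=1}^{K-1}\frac{c_k(w)}{n^k}
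 +O_K\!\left(\frac{\log^Kn}{n^K}\right)\right).\label{asy2}
\end{align}
The coefficients $\mu_k(w)$ and $c_k(w)$ are the rational functions in
\eqref{mu} and \eqref{ck}, and both are $O_k(\log^kn)$.
\end{theorem}

An expansion of this kind first appeared in \cite[Thm.~9]{GORZ}, and the main
term of \eqref{asy1} is in Romik's paper \cite[Thm.~6.1]{Ro}. Theorem \ref{main}
is proved in Sects.~\ref{sxi} and \ref{smain}. Theorems \ref{crit} and
\ref{asy} are proved independently of it in Sects.~\ref{scrit} and \ref{sasy}.
We do not treat the Hermite coefficients of $\xi$ studied in
\cite[Thm.~1.6]{OS}.

\section{Preliminaries}

The Hermite polynomials are defined by
$\sum_{d\gqs0}H_d(x)t^d/d!=e^{2xt-t^2}$. The polynomial $H_d$ has degree $d$
and $d$ distinct real zeros, and
\begin{equation}\label{ode}
 H_d'=2dH_{d-1},\qquad H_d''-2xH_d'+2dH_d=0;
\end{equation}
see \cite[Sects.~3.3, 5.5]{Sze}. By the first identity, Taylor's formula reads
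\begin{equation}\label{add}
 H_d(x+z)=\sum_{j=0}^d\binom djH_{d-j}(x)(2z)^j.
\end{equation}

Riemann's integral formula \cite[Sect.~10.1]{Ti} states that
$\xi(1/2+z)=2\int_0^\infty\Phi(y)\cosh(yz)\,dy$, where
\begin{equation}\label{phi}
 \Phi:=\sum_{m=1}^\infty\phi_m,\qquad
 \phi_m(y):=2e^{y/2}(2T^2-3T)e^{-T}\quad\text{with}\quad T=\pi m^2e^{2y}.
\end{equation}
For $y\gqs0$ each term is positive, the series may be differentiated termwise,
and $\Phi$ and $\Phi'$ are $O(\exp(-e^{2y}))$. In particular
\begin{equation}\label{mom}
 M_n:=\xi^{(2n)}(1/2)=2\int_0^\infty y^{2n}\Phi(y)\,dy>0.
\end{equation}

\section{The coefficients of the Riemann $\xi$ function}\label{sxi}

Pointwise properties of $\Phi$ have long been used to obtain inequalities for
its moments, as in \cite{CNV}. We need only a rough bound for its logarithmic
derivative.

\begin{lemma}\label{ratio}
For all integers $n,j\gqs0$ we have
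\[
 \gamma(n+j)\lqs r_n^{\,j}\,\gamma(n),\qquad\text{where}\qquad
 r_n:=\frac{\log^2(n+2)}{8(2n+1)}.
\]
\end{lemma}

\begin{proof}
For $y\gqs0$ we have $T\gqs3e^{2y}\gqs3$ in \eqref{phi}, and so
\[
 -\frac{\phi_m'(y)}{\phi_m(y)}=2T-\frac92-\frac6{2T-3}\gqs6e^{2y}-7.
\]
Hence $-y\Phi'(y)\gqs g(y)\Phi(y)$ for $g(y):=y(6e^{2y}-7)$. The function
\[
 v\mapsto g(\sqrt v)=-\sqrt v+6\sum_{k=1}^\infty\frac{2^k}{k!}v^{(k+1)/2}
\]
is convex on $[0,\infty)$, since each term is. Integrate by parts in
\eqref{mom} and apply Jensen's inequality for the probability measure
$2y^{2n}\Phi(y)\,dy/M_n$. With $\sigma:=\sqrt{M_{n+1}/M_n}$, this gives
\[
 2n+1=-\frac2{M_n}\int_0^\infty y^{2n+1}\Phi'(y)\,dy
 \gqs\frac2{M_n}\int_0^\infty g(y)\,y^{2n}\Phi(y)\,dy\gqs g(\sigma).
\]
If $\sigma\gqs\frac12\log(n+2)$, then $\sigma>1/3$ and
$g(\sigma)>(6n+5)/3>2n+1$, a contradiction. Therefore
\[
 \frac{\gamma(n+1)}{\gamma(n)}=\frac{\sigma^2}{2(2n+1)}<r_n.
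\]
It remains to note that $r_n$ decreases with $n$. With $x=n+2$, its derivative
has the sign of $2x-3-x\log x$, which is at most $e-3<0$.
\end{proof}

\section{Zeros of $P^{d,n}(X)$}

\subsection{Signs at the critical points of $H_d$}\label{smain}

The next lemma takes the place of Tur\'an's theorem.

\begin{lemma}\label{signs}
Let $d\gqs1$ and $r>0$ satisfy $dr^2\lqs\log2$. Let $b_0,\dots,b_d$ be real,
with $b_0=1$ and $|b_j|\lqs r^j$ for $2\lqs j\lqs d$. Then
$P:=\sum_{j=0}^d\binom djb_jH_{d-j}$ has $d$ distinct real zeros.
\end{lemma}

\begin{proof}
Let $x_1<\dots<x_d$ be the zeros of $H_d$. Between each consecutive pair lies
one zero of $H_d'$. Fix such a point $x$ and put $u_k:=1/(x-x_k)$. By
\eqref{ode} we have $H_{d-1}(x)=0$ and
\[
 \sum_ku_k=\frac{H_d'(x)}{H_d(x)}=0,\qquad
 \sum_ku_k^2=\frac{H_d'(x)^2-H_d(x)H_d''(x)}{H_d(x)^2}=2d.
\]
Since $1+t\lqs e^t$, every complex $z$ with $|z|=r$ satisfies
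\begin{equation}\label{szasz}
 \left|\frac{H_d(x+z)}{H_d(x)}\right|^2=\prod_k|1+u_kz|^2
 \lqs\prod_k\exp\bigl(2u_k\operatorname{Re}z+u_k^2r^2\bigr)=e^{2dr^2}\lqs4.
\end{equation}
Cauchy's estimate for the coefficients in \eqref{add} now gives
$\binom dj|H_{d-j}(x)|(2r)^j\lqs2|H_d(x)|$. Hence
\[
 |P(x)-H_d(x)|\lqs\sum_{j=2}^d\binom dj|H_{d-j}(x)|\,r^j
 \lqs2|H_d(x)|\sum_{j=2}^d2^{-j}<|H_d(x)|.
\]
So $P$ has the sign of $H_d$ at the $d-1$ zeros of $H_d'$. The same is true
near $\pm\infty$, because the two polynomials have the same leading term. These
$d+1$ signs alternate, and $P$ has a zero in each of the $d$ intervals between
them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Condition \eqref{range} says that $dr_n^2\lqs9/16$, and $9/16<\log2$. By Lemma
\ref{ratio} we may apply Lemma \ref{signs} with $r=r_n$ and
$b_j=\gamma(n+j)/\gamma(n)$. Then $P=P^{d,n}/\gamma(n)$.
\end{proof}

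Lemma \ref{signs} combines known devices. The bound \eqref{szasz} is a form of
Sz\'asz's inequality \cite{Sza}; see \cite{Kn}, and \cite{GY} for related
coefficient bounds. Comparing signs at critical points is classical, and
Holland does so with a similar geometric series in \cite[Prop.~2.2]{Ho}.
Tur\'an's criterion also leaves $b_1$ free, but for $b_j=r^j$ it requires
$d^3r^4\ll1$ where we require $dr^2\ll1$. This is why the exponent $3/4$
improves to $1/2$.

\subsection{The criterion for the Riemann hypothesis}\label{scrit}

For completeness we prove Theorem \ref{crit} directly. The argument is
Jensen's, as sketched in \cite[Sect.~3.1]{OS}, specialized to $\Theta$ and
$H_d$.

\begin{proof}[Proof of Theorem \ref{crit}]
Let $D$ denote differentiation. If $p$ is a non-constant hyperbolic polynomial,
then $p'/p$ takes no real value off the real line. So for real $a$ the operator
$D-a$ preserves the set of polynomials that are hyperbolic or zero.

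Assume the Riemann hypothesis. The partial products $\Theta_k$ of the Hadamard
product of $\Theta$ are hyperbolic polynomials, and so are the
$\Theta_k^{(n)}$ for $k>n$. Factoring $\Theta_k^{(n)}$ shows that
$\Theta_k^{(n)}(D/2)H_d$ is hyperbolic or zero. As $k\to\infty$ this polynomial
tends to $\Theta^{(n)}(D/2)H_d=P^{d,n}\neq0$, which is hyperbolic by Hurwitz's
theorem.

Conversely, suppose every $P^{d,0}$ is hyperbolic, and write
$\Theta(t)e^{-t^2}=\sum_j\alpha_jt^j$. The identity
$\sum_dP^{d,0}(X)t^d/d!=\Theta(t)e^{-t^2}e^{2Xt}$ gives
\[
 \left(\frac zd\right)^dP^{d,0}\!\left(\frac d{2z}\right)
 =\sum_{j=0}^d\frac{d!}{(d-j)!\,d^j}\,\alpha_jz^j.
\]
The fractions on the right lie in $[0,1]$ and tend to $1$ as $d\to\infty$. So
these hyperbolic polynomials converge locally uniformly to $\Theta(z)e^{-z^2}$,
and Hurwitz's theorem shows that $\Theta$ is hyperbolic.
\end{proof}

\section{The asymptotics of $\gamma(n)$}\label{sasy}

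We first describe the coefficients. Write
\[
 \log\left(1+\frac{\log(1+x)}w\right)=\sum_{i=1}^\infty\ell_i(w)x^i,
 \qquad L(x):=\sum_{i=1}^\infty\ell_{i+2}(w)x^i.
\]
Each $w\ell_i(w)$ is a polynomial in $1/w$, with $w\ell_1(w)=1$ and
$w\ell_2(w)=-(w+1)/(2w)$. Let $[x^m]$ extract the coefficient of $x^m$, and set
\begin{align}
 a_{k,\beta}(w)&:=\sum_{j=0}^{2k}\frac{(2j+2k-1)!!}{j!}
 \left(\frac{w^2}{w+1}\right)^{j+k}[x^{2k}]\,(1+x)^\beta L(x)^j,\label{ak}\\
 \mu_k(w)&:=2^{-k}\Bigl(a_{k,5/4}(w)-\tfrac32w\,a_{k-1,1/4}(w)\Bigr),\label{mu}
\end{align}
with $(-1)!!=1$ and $a_{-1,\beta}=0$. Then $\mu_0=1$, and $a_{k,\beta}$ and
$\mu_k$ are rational functions of size $O(w^k)$ for $w\gqs1$. Expanding
$L(x)^j$ in Bell polynomials turns these into the formulas of
\cite[Sect.~7]{OS}.

Like \cite{GORZ,OS,Ro}, we use Laplace's method, here in the form due to Perron
\cite{Pe}. Two choices keep the proof short. We take $2n/w$ as the large
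parameter, which makes all bounds on the phase uniform in $w$. We also discard
the terms $m\gqs2$ of \eqref{phi} pointwise, so they need no saddle point of
their own. Similar normalizations are used for leading terms in
\cite[Sect.~3.1]{LM} and \cite[Sect.~3]{Su}.

\begin{proof}[Proof of Theorem \ref{asy}]
Take $n$ so large that $2\lqs w\lqs\log n$, and put $N:=\pi e^w=2n/w$. Implied
constants depend at most on $K$. For $y\gqs0$ and $T=\pi e^{2y}$, \eqref{phi}
gives
\[
 \Phi(y)=4e^{y/2}T^2e^{-T}\left(1-\frac3{2T}+O(e^{-3T})\right).
\]
Substituting $T=N(1+x)$ in \eqref{mom} yields
\begin{equation}\label{sub}
 M_n=4e^{w/4}N^2e^{-N}\left(\frac w2\right)^{2n}
 \int_{e^{-w}-1}^\infty e^{-N\psi(x)}(1+x)^{5/4}
 \left(1-\frac3{2T}+O(e^{-3T})\right)dx,
\end{equation}
where
\[
 \psi(x):=x-w\log\left(1+\frac{\log(1+x)}w\right)\gqs x-\log(1+x).
\]
The last expression is at least $x^2/3$ for $|x|\lqs1/2$. By convexity it is
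at least $|x|/6$ on the rest of the range. The final factor in \eqref{sub} is
bounded since $T\gqs\pi$, and $T\gqs N/2$ when $|x|\lqs1/2$. The integral in
\eqref{sub} therefore equals
\begin{equation}\label{two}
 I_{5/4}-\frac{3w}{4n}I_{1/4}+O(e^{-N/12}),\qquad
 I_\beta:=\int_{-1/2}^{1/2}e^{-N\psi(x)}(1+x)^\beta\,dx.
\end{equation}

Let $\beta\in\{1/4,5/4\}$ and put
\[
 q(x):=\frac{\psi(x)}{x^2}=\frac{w+1}{2w}-wL(x).
\]
We have $|\log(1+z)|\lqs2|z|$ for complex $|z|\lqs3/4$. Using this twice shows
that $\psi$ is holomorphic and bounded on the disc $|x|\lqs3/4$, uniformly for
$w\gqs2$. The same holds for $q$ by the maximum principle. So on $[-1/2,1/2]$
each derivative of $q$ is bounded uniformly in $w$, and $q\gqs1/3$ there.

It follows that, for real $s$ and $k\lqs2K$, the $k$th derivative in $x$ of
$(1+x)^\beta e^{-s^2q(x)}$ is $O((1+s^2)^ke^{-s^2/3})$ on this interval.
Taylor's theorem gives
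\[
 (1+x)^\beta e^{-s^2q(x)}=e^{-q(0)s^2}\sum_{k=0}^{2K-1}p_k(s)x^k
 +O\bigl(x^{2K}(1+s^2)^{2K}e^{-s^2/3}\bigr),
\]
where
\[
 p_k(s):=\sum_{j=0}^k\frac{(ws^2)^j}{j!}\,[x^k]\,(1+x)^\beta L(x)^j
\]
is an even polynomial in $s$ with bounded coefficients. Now set $x=s/\sqrt N$
and integrate over $|s|\lqs\sqrt N/2$. The left side gives $\sqrt N I_\beta$,
the terms with odd $k$ give $0$, and the error gives $O(N^{-K})$. Extending the
remaining integrals to $\mathbb R$ costs another $O(N^{-K})$. Since
\[
 \int_{-\infty}^\infty e^{-q(0)s^2}s^{2m}\,ds
 =\sqrt{\frac{2\pi w}{w+1}}\,(2m-1)!!\left(\frac w{w+1}\right)^m
\]
and $1/N=w/(2n)$, comparison with \eqref{ak} shows that
\[
 I_\beta=\sqrt{\frac{2\pi w}{(w+1)N}}
 \left(\sum_{k=0}^{K-1}\frac{a_{k,\beta}(w)}{(2n)^k}+O(N^{-K})\right).
\]
Insert this into \eqref{two} and \eqref{sub}. With
$N^{3/2}=\pi^{3/2}e^{3w/2}$ and $e^{-N}=e^{-2n/w}$ we obtain \eqref{asy1}.

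Finally, let $S(t)=\sum_k\kappa_kt^k=1+t/12+\cdots$ be the formal series in
Stirling's expansion $n!\sim\sqrt{2\pi n}\,(n/e)^nS(1/n)$. Its logarithm is
odd, so $1/S(t)=S(-t)$ and
\[
 \frac{n!}{(2n)!}=\frac1{\sqrt2}\left(\frac e{4n}\right)^n
 \left(\sum_{k=0}^{K-1}\frac{\kappa_k^*}{n^k}+O(n^{-K})\right),
 \qquad\kappa_k^*:=\sum_{j=0}^k(-2)^{-j}\kappa_j\kappa_{k-j}.
\]
Multiplying by \eqref{asy1} gives \eqref{asy2} with
\begin{equation}\label{ck}
 c_k(w):=\sum_{j=0}^k\mu_j(w)\,\kappa^*_{k-j},
\end{equation}
which is again a rational function of size $O(w^k)$.
\end{proof}

\end{document}
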